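\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\I{\mathcal{I}}
\newcommand\s{\mathfrak{s}}
\newcommand\rr{\mathfrak{r}}
\newcommand\ep{\varepsilon}
\newcommand\xx{\mathbf{x}}
\newcommand\XX{\mathbf{X}}
\newcommand\one{\mathbf{1}}
\newcommand\gb{\overline{\gamma}}
\newcommand\WN{W_{\ge}^N}
\newcommand\LNNp{\Lambda_{N}^{N+1}}
\newcommand\LaNN{\Lambda_{\alpha,N}^{N}}
\newcommand\LaNNp{\Lambda_{\alpha,N}^{N+1}}
\newcommand\LaMN{\Lambda_{\alpha,N}^{M}}
\newcommand\LaON{\Lambda_{\alpha,N}^{\Omega}}

\begin{document}
\title[Boundary Laguerre and Pickrell processes for all $\beta$]{Boundary Laguerre and Pickrell processes at every inverse temperature: pathwise uniqueness and the rate of relaxation}
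\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bufetov and Kawamoto constructed boundary Feller-Dynkin processes for the Laguerre and Pickrell diffusions when $\beta=2$ and $\alpha$ is a non-negative integer. We construct them for all $\beta>0$ and $\alpha>-1$. The boundary Pickrell process turns out to be a strong solution of an infinite system of stochastic differential equations with logarithmic interaction. We show that every solution of this system is determined pathwise by its starting point, its driving noise and one increasing process, the mass entering from the origin. Every deterministic choice of that process occurs, from every summable starting point. We also find the exact exponential rate of convergence to equilibrium.
\end{abstract}

\section{Introduction}

\subsection{The projective system and its boundary}
The method of intertwiners of Borodin and Olshanski \cite{BO}, brought to random matrices by Assiotis \cite{A20}, turns a coherent family of Markov processes into a process on the boundary of a projective system. Bufetov and Kawamoto \cite{BK} applied it to the Laguerre and Pickrell diffusions. Their construction uses complex rectangular matrices, and so requires $\beta=2$ and $\alpha\in\{0\}\cup\N$. They expected it to extend to $\alpha>-1$ and asked about other $\beta$. For the boundary Pickrell process they also predicted an infinite-dimensional stochastic differential equation (ISDE) and convergence to equilibrium. We settle these questions for all $\beta>0$, and prove a uniqueness theorem that covers every solution of the ISDE.

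Throughout, $\theta=\beta/2>0$ and $\alpha>-1$. Let $\WN=\{x_1\ge\dots\ge x_N\ge0\}$. Given nodes $x_1,\dots,x_{N+1}$ and a random probability vector $w$, consider the $N$ roots of the polynomial
\begin{align}\label{e:poly}
\zeta\mapsto\sum_{i=1}^{N+1}w_i\prod_{j\ne i}(\zeta-x_j),
\end{align}
which interlace the nodes. Their law is denoted by $\LNNp(\xx,\cdot)$ if $w$ is Dirichlet$(\theta,\dots,\theta)$. It is denoted by $\LaNN(\xx,\cdot)$ if $\xx\in\WN$, $x_{N+1}=0$ and $w$ is Dirichlet$(\theta,\dots,\theta,\alpha+1)$. We put
\[
\LaNNp=\LNNp\LaNN .
\]
By the Dixon--Anderson formula these are the kernels of \cite{BK} when $\theta=1$. Their general $\theta$ versions were studied by Kawamoto and Shibukawa \cite{KS}.

Equip
\[
\Omega=\Big\{\omega=(\xx,\gamma)\,;\,x_1\ge x_2\ge\dots\ge0,\ \sum_ix_i\le\gamma\Big\}
\]
with the product topology, and write $\gb=\gamma-\sum_ix_i$. Symmetric functions are evaluated on $\Omega$ by the rule $p_1(\omega)=\gamma$ and $p_m(\omega)=\sum_ix_i^m$ for $m\ge2$. Let $P_\lambda$ be the monic Jack function with parameter $\theta$, and set
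\begin{gather*}
[c]_\lambda=\prod_i(c-(i-1)\theta)_{\lambda_i},\qquad c_\lambda(N)=[N\theta]_\lambda\,[\alpha+1+(N-1)\theta]_\lambda,\\
d_N=N(\alpha+1+(N-1)\theta).
\end{gather*}
We embed $\WN$ in $\Omega$ by $\rr_N(\XX)=d_N^{-1}\big((X_1,\dots,X_N,0,\dots),\sum_iX_i\big)$.

\begin{theorem}\label{t:boundary}
For all $\theta>0$ and $\alpha>-1$, the space $\Omega$ is the Feller boundary of $\{\WN,\LaNNp\}_{N\in\N}$. The boundary kernels are determined by
\begin{align}\label{e:mom}
\LaON P_\lambda(\omega)=\theta^{-|\lambda|}c_\lambda(N)P_\lambda(\omega),\qquad \ell(\lambda)\le N.
\end{align}
\end{theorem}

The analogous result for the kernels $\LNNp$ is due to Assiotis and Najnudel \cite{AN}. Closely related limits of Bessel functions of type $B$ were found by Brennecken and R\"osler \cite{BR}. Our proof is a moment argument in the manner of Okounkov and Olshanski \cite{OO98}.

\subsection{The diffusions and the associated boundary processes}
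For $\s\in\R$ and $\kappa\in\{0,1\}$, consider the following system on $\WN$:
\begin{align}\notag
dX_i&=\sqrt{2X_i(1+\kappa X_i)}\,dB_i\\ \label{e:X}
&\quad+\Big(\alpha+1+\theta(N-1)-\s X_i+\theta\sum_{j\ne i}\frac{2\kappa X_iX_j+X_i+X_j}{X_i-X_j}\Big)dt .
\end{align}
The case $\kappa=1$ is the Pickrell diffusion. The case $\kappa=0$ is the Laguerre process if $\s=0$, and its Ornstein--Uhlenbeck version if $\s=1$.

By a \emph{solution} of this or a similar system we mean a continuous adapted process with non-increasing, non-negative coordinates such that, in each equation, the sum of the absolute values of the interaction terms is locally integrable in time. An interaction term is read as zero if both particles are at the origin, and as infinite if they meet elsewhere. Thus collisions are allowed, but reflection terms are not.

\begin{theorem}\label{t:process}
Let $\theta>0$, $\alpha>-1$, $\s\in\R$ and $\kappa\in\{0,1\}$.
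\begin{enumerate}
\item[(i)] Equation \eqref{e:X} has a unique strong solution $\XX^N$ from every starting point. Its semigroup is Feller-Dynkin, and $T_{\alpha,t}^{N+1}\LaNNp=\LaNNp T_{\alpha,t}^N$.
\item[(ii)] There is a unique Feller-Dynkin semigroup $T^\Omega$ on $\Omega$ such that $T_t^\Omega\LaON=\LaON T_{\alpha,t}^N$ for all $N$ and $t$. It does not depend on $\alpha$.
\item[(iii)] Drive all $\XX^N$ by the same Brownian motions, from points with $\rr_N(\XX^N(0))\to\omega$. Then $\rr_N(\XX^N)$ converges in probability in $C([0,\infty),\Omega)$ to a Markov process $\omega(t)=(\xx(t),\gamma(t))$ with semigroup $T^\Omega$, started at $\omega$.
\item[(iv)] If $\kappa=0$, then $x_i(t)=x_i(0)e^{-\s t}$ and $\gamma(t)=\gamma(0)e^{-\s t}+\int_0^te^{-\s r}dr$.
\end{enumerate}
\end{theorem}

The intertwining in (i) was known for $\theta=1$ \cite{BK}, and for the Laguerre processes with $\theta\ge1/2$ \cite{KS}.

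\subsection{The infinite-dimensional equation}
For $\kappa=1$, the formal limit of \eqref{e:X} is
\begin{align}\label{e:isde}
dx_i=\sqrt2\,x_i\,dB_i+\Big(-\s x_i+2\theta\sum_{j\ne i}\frac{x_ix_j}{x_i-x_j}\Big)dt,\qquad i\in\N.
\end{align}
For $\theta=1$ this is the equation predicted in \cite{BK}, where the factor $2$ in front of the sum is missing from the display.

The existing results on \eqref{e:isde} that we know of all concern $\theta=1$. Assiotis and Mirsajjadi \cite{AM1,AM2} constructed weak solutions from distinct positive points, and discovered that uniqueness in law fails. Assiotis and Li \cite{AL} proved uniqueness in law for two associated martingale problems on entire functions. They used an exact duality, and asked for a more robust method.

We identify the whole source of the non-uniqueness. For a solution of \eqref{e:isde}, put $\sigma(t)=\sum_ix_i(t)$ and define its \emph{influx} by
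\begin{align}\label{e:influx}
C(t)=\sigma(t)-\sigma(0)-\sqrt2\sum_i\int_0^tx_i\,dB_i+\s\int_0^t\sigma(r)\,dr .
\end{align}
The interaction is antisymmetric, so a formal summation would give $C=0$. In fact $C$ records the mass that enters through the accumulation point of the particles.

\begin{theorem}\label{t:isde}
Let $\theta>0$ and $\s\in\R$. Let $\xx$ be any non-increasing, non-negative, summable sequence.
\begin{enumerate}
\item[(i)] The influx of every solution of \eqref{e:isde} started at $\xx$ is well defined, finite, non-decreasing and left-continuous, with $C(0)=0$.
\item[(ii)] Two solutions started at $\xx$, on the same filtered space, with the same Brownian motions and the same influx, are indistinguishable.
\item[(iii)] Every deterministic function with the properties in (i) is the influx of a strong solution started at $\xx$.
\end{enumerate}
\end{theorem}

No rigidity or regularity of the solutions is assumed, and the initial points may coincide or vanish. The influx may be random in (ii), whereas we prove existence only for deterministic influx. The proof of (ii) uses neither duality nor intertwining.

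\begin{theorem}\label{t:pickrell}
Let $\kappa=1$, and let $(\xx(t),\gamma(t))$ be the process of Theorem~\ref{t:process}(iii) started at $\omega$. Then $\xx(\cdot)$ is the unique solution of \eqref{e:isde} with influx $C(t)=\gb(\omega)+t$ for $t>0$. Almost surely, $\gamma(t)=\sum_ix_i(t)$ for all $t>0$. For $\theta=1$ the process has the law of the diffusion of \cite[Theorem 1]{AM1} with parameter $\eta=\s$, run at double speed.
\end{theorem}

The last assertion confirms the relation between the two processes suggested in \cite{BK}. Here and below, \cite[Theorem 1]{AM1} refers to the first main theorem of that paper, on path-space convergence.

\subsection{The Pickrell ensembles and convergence to equilibrium}
For $\s>-1$, let $m_{\s,\alpha}^N$ be the probability measure on $\WN$ with density proportional to
\begin{align}\label{e:ens}
\prod_{i<j}(X_i-X_j)^{2\theta}\prod_iX_i^\alpha(1+X_i)^{-\s-\alpha-2-2\theta(N-1)} .
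\end{align}
In the variables $u_i=1/(1+X_i)$ this is the $\beta$-Jacobi ensemble with weight $u^\s(1-u)^\alpha$, and $\rr_N$ is its hard edge scaling. Define
\[
\Phi_\omega(z)=e^{-\theta\gb z}\prod_i(1+zx_i)^{-\theta},\qquad
\rho(\omega,\omega')=\int_0^\infty|\Phi_\omega(z)-\Phi_{\omega'}(z)|\,e^{-z}dz .
\]
We shall see that $\rho$ is a bounded metric inducing the topology of $\Omega$. Let $\mathcal W$ be the corresponding $1$-Wasserstein distance.

\begin{theorem}\label{t:eq}
Let $\kappa=1$ and $\theta>0$. If $\s\le-1$, then $\gamma(t)\to\infty$ in probability, and $T^\Omega$ has no invariant probability measure. If $\s>-1$, it has exactly one, namely $m_\s=\lim_N(\rr_N)_*m_{\s,\alpha}^N$, and
\[
\mathcal W\big(T_t^\Omega(\omega,\cdot),m_\s\big)\le K(1+\gamma)e^{-\nu t},\qquad
\nu=\begin{cases}(\s+1)^2/4,&-1<\s\le1,\\ \s,&\s\ge1,\end{cases}
\]
where $K$ depends only on $\theta$ and $\s$. The exponent is sharp: $t^{-1}\log\mathcal W(T_t^\Omega(0,\cdot),m_\s)\to-\nu$.
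\end{theorem}

For $\theta=1$, convergence without a rate was proved in \cite{AM1} for the diffusion constructed there. Whether it is exponential in a distance of this kind was asked in \cite{AL}, where a combination of duality and coupling was proposed. We follow that route.

\subsection{Organisation of this paper}
Section~\ref{s:2} lists the results that we quote. The boundary is identified in Section~\ref{s:3}, and the finite systems are constructed and intertwined in Section~\ref{s:4}. Section~\ref{s:5}, which can be read on its own, proves pathwise uniqueness for \eqref{e:isde}. The limit $N\to\infty$ is taken in Section~\ref{s:6}, and the limit $t\to\infty$ in Section~\ref{s:7}. The letter $K$ denotes constants that may change from line to line.

\section{Basic concepts and quoted results}\label{s:2}

\subsection{Feller boundaries}
A Markov kernel is Feller if it maps $C_\infty$, the continuous functions vanishing at infinity, into $C_\infty$. A semigroup of Feller kernels is Feller-Dynkin if it is strongly continuous on $C_\infty$. A sequence of probability measures is coherent if $m^{N+1}\LaNNp=m^N$ for all $N$. We call $\Omega$ a Feller boundary if all the kernels $\LaNNp$ and $\LaON$ are Feller, $\Lambda_{\alpha,N+1}^\Omega\LaNNp=\LaON$, and $m\mapsto(m\LaON)_N$ is a Borel isomorphism from the probability measures on $\Omega$ onto the coherent sequences.

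\begin{lemma}[{\cite[Proposition 2.4]{BO}}]\label{l:BO}
If $\Omega$ is a Feller boundary and $T^N$ are Feller-Dynkin semigroups with $T_t^{N+1}\LaNNp=\LaNNp T_t^N$, then there is a unique Markov semigroup $T^\Omega$ with $T_t^\Omega\LaON=\LaON T_t^N$. It is Feller-Dynkin.
\end{lemma}

The sets $\{\gamma\le R\}$ are compact in $\Omega$. The functions $p_m$ are continuous, because $x_i\le\gamma/i$, and they separate points. Hence convergence in $\Omega$ is equivalent to convergence of every $p_m$.

\subsection{Jack polynomials}
We use the following facts from \cite[Chapter VI.10]{Mac}. The $P_\lambda$ are homogeneous, do not change when a zero variable is added, and are non-negative at non-negative points. The power $p_1^m$ is a positive combination of the $P_\lambda$ with $|\lambda|=m$. The ratio $P_\lambda(1^N)/[N\theta]_\lambda$ is independent of $N$, and
\begin{align}\label{e:gen}
\sum_m\frac{(\theta)_m}{m!}P_{(m)}(\omega)(-z)^m=\Phi_\omega(z)\qquad\text{for small }z.
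\end{align}
By \cite[Section 6]{OO97},
\begin{align}\label{e:J1}
\LNNp P_\lambda=\frac{[N\theta]_\lambda}{[(N+1)\theta]_\lambda}P_\lambda,\qquad\ell(\lambda)\le N .
\end{align}
Each $P_\lambda$ is an eigenfunction of $\sum_ix_i^2\partial_i^2+2\theta\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\partial_i$, with an eigenvalue independent of $N$. Finally, put $Q_\lambda^{N,\alpha}=P_\lambda/\{P_\lambda(1^N)[\alpha+1+(N-1)\theta]_\lambda\}$. Then \cite[(2.13)]{BF} gives
\begin{align}\label{e:J2}
\sum_i\Big(x_i\partial_i^2+(\alpha+1)\partial_i+2\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}\partial_i\Big)Q_\lambda^{N,\alpha}=\sum_\mu\binom\lambda\mu Q_\mu^{N,\alpha}.
\end{align}
Here $\mu$ is obtained from $\lambda$ by deleting one box, and the binomial coefficients do not depend on $N$ or $\alpha$ \cite{OO97}.

\subsection{Martingale problems and local times}\label{s:23}
Let $L$ be an operator on $C_\infty(\WN)$ whose domain is a dense algebra and which satisfies the positive maximum principle. Then its martingale problem has a solution in the one-point compactification \cite[Theorem 4.5.4]{EK}. If the martingale problem is well posed, then the forward equation $\mu_tf=\mu_0f+\int_0^t\mu_rLf\,dr$ has only one solution in probability measures for each $\mu_0$ \cite[Proposition 4.9.19]{EK}.

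A continuous semimartingale $Y$ has no local time at zero if
\begin{align}\label{e:LG}
\int_0^t\one_{Y\ne0}\,|Y|^{-1}d\langle Y\rangle<\infty\qquad\text{for all }t,
\end{align}
see \cite[Lemma IX.3.3]{RY}. In that case $d|Y|=\operatorname{sgn}(Y)\,dY$, with $\operatorname{sgn}0=0$.

\section{The Feller boundary of $\{\WN,\LaNNp\}_{N\in\N}$}\label{s:3}

\begin{lemma}\label{l:links}
The kernels $\LNNp$ and $\LaNN$ are Feller. For $\ell(\lambda)\le N$,
\begin{align}\label{e:J3}
\LaNN P_\lambda=\frac{[\alpha+1+(N-1)\theta]_\lambda}{[\alpha+1+N\theta]_\lambda}P_\lambda .
\end{align}
\end{lemma}
\begin{proof}
The roots of \eqref{e:poly} depend continuously on $\xx$. Their sum is at least $(1-w_1)x_1$, and $w_1<1$ almost surely. This gives the Feller property.

If $\alpha+1=m\theta$ with $m\in\N$, then \eqref{e:J3} is \eqref{e:J1} at the point $(\xx,0^m)$, after the last $m$ weights are merged. A symmetric polynomial of the roots is a polynomial in $w$, so both sides of \eqref{e:J3} are rational in $\alpha$. Hence \eqref{e:J3} holds for all $\alpha$. See also \cite{KS}.
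\end{proof}

Write $\LaMN$ for the composition of the kernels from level $M$ down to level $N$. By \eqref{e:J1} and \eqref{e:J3},
\begin{align}\label{e:MN}
\LaMN P_\lambda(\XX)=c_\lambda(N)\frac{d_M^{|\lambda|}}{c_\lambda(M)}P_\lambda(\rr_M\XX),\qquad\lim_{M\to\infty}\frac{d_M^{|\lambda|}}{c_\lambda(M)}=\theta^{-|\lambda|}.
\end{align}

\begin{lemma}\label{l:approx}
\begin{enumerate}
\item[(i)] There is a unique probability measure $\LaON(\omega,\cdot)$ satisfying \eqref{e:mom}, and it depends continuously on $\omega$. If $\rr_M(\XX^M)\to\omega$, then $\LaMN(\XX^M,\cdot)\to\LaON(\omega,\cdot)$ weakly.
\item[(ii)] If $m^M$ are probability measures on $W_\ge^M$ such that $m^M\Lambda_{\alpha,1}^M=m^1$ for all $M$, then the measures $(\rr_M)_*m^M$ are tight.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every $\omega$ is such a limit: take $X_i^M=d_M(x_i+\gb/M)$. By \eqref{e:MN} all symmetric moments converge to the values \eqref{e:mom}. Since $c_\lambda(N)\le K^m(m!)^2$ for $|\lambda|=m$, the limit of the moment of $p_1^m$ is at most $(K\gamma)^m(m!)^2$. So under any limit measure, the vector $(\pm\sqrt{y_i})_i$ with random signs and random order has an exponential moment. Its law is therefore determined by its moments, and the method of moments gives all the assertions.

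(ii) Let $\gamma=p_1(\rr_M\XX)$. By \eqref{e:MN} and $P_{(2)}\le p_1^2$, the measure $\Lambda_{\alpha,1}^M(\XX,\cdot)$ has mean $d_1\gamma$ and second moment at most $K\gamma^2$, uniformly in $M$. The Paley--Zygmund inequality gives $m^M(\gamma\ge R)\le K\,m^1([d_1R/2,\infty))$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{t:boundary}.}
The relation $\Lambda_{\alpha,N+1}^\Omega\LaNNp=\LaON$ follows by comparing moments. By \eqref{e:mom} and \eqref{e:gen}, $\Lambda_{\alpha,1}^\Omega(\omega,\cdot)$ is the law of $G\xi$, where
\[
\xi=\gb+\theta^{-1}\sum_ix_iG_i
\]
and $G,G_1,G_2,\dots$ are independent gamma variables with shapes $\alpha+1,\theta,\theta,\dots$. We have
\begin{align}\label{e:Phi}
\E e^{-\theta z\xi}=\Phi_\omega(z)\le(1+z\gamma)^{-\theta},
\end{align}
so $G\xi\to\infty$ in probability as $\gamma\to\infty$. The kernels never increase the largest coordinate, so $\LaON(\omega,\{y_1\le R\})\le\Lambda_{\alpha,1}^\Omega(\omega,[0,R])$. Hence $\LaON$ is Feller.

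Let $(m^N)$ be coherent. By Lemma~\ref{l:approx}, $(\rr_M)_*m^M$ has a limit point $m$, and $m\LaON=m^N$ for every $N$. This proves surjectivity.

By \eqref{e:mom}, the mean of any symmetric function under $(\rr_N)_*\LaON(\omega,\cdot)$ tends to its value at $\omega$. Applied to $p_m$ and $p_m^2$, this shows that these measures tend to $\delta_\omega$. Thus $m=\lim_N(\rr_N)_*(m\LaON)$ for every $m$. This proves injectivity and shows that the inverse map is Borel.
\qed

\section{Finite systems and intertwining relations}\label{s:4}

\subsection{Well-posedness}
To include the rescaled equations, we take $\ep\ge0$ with $\ep+\kappa>0$, and $b>\theta\ep(N-1)$. Put
\[
a(x)=x(\ep+\kappa x),\qquad H(x,y)=\theta\big(2\kappa xy+\ep(x+y)\big),\qquad\varphi(x,y)=\frac{H(x,y)}{x-y},
\]
and consider
\begin{align}\label{e:fin}
dx_i=\sqrt{2a(x_i)}\,dB_i+\Big(b-\s x_i+\sum_{j\ne i}\varphi(x_i,x_j)\Big)dt .
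\end{align}
Equation \eqref{e:X} is the case $\ep=1$, $b=\alpha+1+\theta(N-1)$. When $N=\infty$ we always take $\ep=b=0$ and $\kappa=1$, which gives \eqref{e:isde}. Since $H$ is affine in each variable, for $x>y$ we have
\begin{align}\label{e:mono}
\partial_x\varphi=-\frac{H(y,y)}{(x-y)^2}\le0,\qquad\partial_y\varphi=\frac{H(x,x)}{(x-y)^2}\ge0 .
\end{align}
We write
\[
S_k=\sum_{i\le k}x_i,\qquad J_k=\sum_{i\le k<j}\varphi(x_i,x_j)\ge0,\qquad M_k(t)=\sum_{i\le k}\int_0^t\sqrt{2a(x_i)}\,dB_i .
\]
Then \eqref{e:fin} is equivalent to
\begin{align}\label{e:S}
dS_k=dM_k+(kb-\s S_k)\,dt+dA_k
\end{align}
with $A_k(t)=\int_0^tJ_k\,dr$. The next lemma excludes reflection terms. For Dyson's model, a result of this type goes back to C\'epa and L\'epingle \cite{CL}.

\begin{lemma}\label{l:refl}
Let $N\le\infty$, and let $x_1\ge x_2\ge\dots\ge0$ be continuous adapted processes satisfying \eqref{e:S}. Suppose that each $A_k$ is continuous and non-decreasing, starts at $0$, and satisfies $dA_k=J_k\,dt$ on $\{x_k>x_{k+1}\}$. If $N<\infty$, assume that $A_N=0$ and that $x_N(t)>0$ for almost every $t$. If $N=\infty$, assume that $\liminf_kA_k(t)<\infty$ for each $t$. Then $\xx$ solves \eqref{e:fin}.
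\end{lemma}
\begin{proof}
Let $g=x_k-x_{k+1}$. Then
\[
d\langle g\rangle=2\big(a(x_k)+a(x_{k+1})\big)dt=2\big(\kappa g^2+\theta^{-1}H(x_k,x_{k+1})\big)dt .
\]
By the occupation formula, $d\langle g\rangle$ does not charge $\{g=0\}$. Hence $x_k=0$ at almost every time at which $g=0$. If $N<\infty$, such times form a null set. If $N=\infty$, then $J_{k-1}=J_k=J_{k+1}=0$ at such times. In either case $A_k=\int J_k\,dt+\Gamma_k$, where $\Gamma_k$ is non-decreasing and increases only on $\{g=0\}$.

Since $\varphi(x_k,x_{k+1})\le J_k$, the process $g$ satisfies \eqref{e:LG}. As $g\ge0$, this gives $\one_{g=0}\,dg=0$, that is,
\[
2\,d\Gamma_k=\one_{g=0}\,(d\Gamma_{k-1}+d\Gamma_{k+1}),\qquad\Gamma_0=0 .
\]
So $k\mapsto\Gamma_k(t)$ is convex, non-negative and zero at $k=0$. It vanishes at $k=N$, or has a finite lower limit. Therefore it vanishes identically.
\end{proof}

For $\theta\ge1/2$, well-posedness of \eqref{e:fin} is covered by the theory of Graczyk and Ma{\l}ecki \cite{GM}, and Step 3 below is their uniqueness argument. See \cite{JK} for the Laguerre case with $\theta<1/2$. We need the full range of parameters, and also the martingale problem for the operator
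\[
Lf=\sum_i\big\{a(x_i)\partial_i^2f+(b-\s x_i)\partial_if\big\}+\sum_{i<j}H(x_i,x_j)\frac{\partial_if-\partial_jf}{x_i-x_j}.
\]
Its domain $\mathcal D$ consists of the symmetric functions in $C_c^\infty(\R^N)$, restricted to $\WN$. For symmetric $f$, the last quotient is the average of $\frac12(\partial_i-\partial_j)^2f$ over the segment from $\xx$ to its image under the transposition $(i\,j)$. So $Lf$ is smooth, and is locally controlled by the $C^2$ norm of $f$.

\begin{proposition}\label{p:fin}
For $N<\infty$, equation \eqref{e:fin} has a unique strong solution from every point of $\WN$, the martingale problem for $(L,\mathcal D)$ is well posed, and the semigroup is Feller-Dynkin. If two solutions have the same Brownian motions and $x_i(0)\le\tilde x_i(0)$ for all $i$, then $x_i(t)\le\tilde x_i(t)$ for all $i$ and $t$.
\end{proposition}
\begin{proof}
\emph{Step 1: the martingale problem has a solution.}
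Let $f\in\mathcal D$ attain its maximum over $[0,\infty)^N$ at a point $\xx$ with $n_0$ zero coordinates. In the positive coordinates the gradient vanishes and the Hessian is non-positive. In the other coordinates $\partial_jf\le0$. Hence
\[
Lf(\xx)\le\big(b-\theta\ep(N-n_0)\big)\sum_{j:\,x_j=0}\partial_jf(\xx)\le0 ,
\]
and Section~\ref{s:23} provides a solution. For a smooth cut-off $\chi$, the functions $L\chi(p_1/n)$ tend to zero boundedly, so the solution does not explode. Its paths are continuous because $L$ is local.

For any solution and any smooth symmetric $f$, the process $M^f=f(\xx)-\int Lf\,dt$ is a local martingale, and $d\langle M^f,M^g\rangle=2\sum_ia(x_i)\partial_if\partial_ig\,dt$. So, on an extension of the space, $dM^f=\sum_i\sqrt{2a(x_i)}\,\partial_if\,dB_i$ with independent Brownian motions $B_i$.

\emph{Step 2: every solution of the martingale problem solves \eqref{e:fin}.}
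We stop the process when $p_1$ becomes large. First take $f_\eta=\sum_i\eta(1-e^{-x_i/\eta})$. As $\eta\to0$, we have $f_\eta\to0$ uniformly and
\[
Lf_\eta\to n_0\big(b-\theta\ep(N-n_0)\big)
\]
pointwise. The convergence is bounded on compact sets, because for $x\ge y$ we have $H(x,y)\le K(y+(x-y))$ and $e^{-y/\eta}-e^{-x/\eta}\le e^{-y/\eta}\min\{1,(x-y)/\eta\}$. Taking expectations, we find that $x_N(t)>0$ for almost every $t$.

Next fix $k<N$. Regard $S_k$ as the sum of the $k$ largest coordinates, a symmetric convex function on $\R^N$. Let $f_\eta$ now be its convolution with a radial mollifier of width $\eta$, positive near the origin. Then $0\le\partial_if_\eta\le1$, and symmetry and convexity give
\[
R_\eta:=Lf_\eta-\sum_i(b-\s x_i)\partial_if_\eta\ge a(x_k)\partial_k^2f_\eta\ge0 .
\]
The expectation of $\int R_\eta\,dt$ over a bounded interval is bounded in $\eta$. At a point with $x_k=x_{k+1}>0$, scaling shows that $\eta\,\partial_k^2f_\eta$ equals a positive constant for small $\eta$, so $R_\eta\to\infty$. By Fatou's lemma such points are visited for a null set of times.

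On compact subsets of $\{x_k>x_{k+1}\}$ we have $f_\eta=S_k$ and $R_\eta=J_k$ for small $\eta$. Letting $\eta\to0$, we obtain \eqref{e:S} with $A_k=\lim\int R_\eta\,dt$. For $k=N$ it holds with $A_N=0$, by taking $f=p_1$. Now Lemma~\ref{l:refl} applies.

\emph{Step 3: uniqueness and order.}
By It\^o's formula, every solution of \eqref{e:fin} solves the martingale problem. So its coordinates are distinct and positive at almost every time. Let $\xx,\tilde\xx$ be two solutions with the same noise, and let $\epsilon_i=\operatorname{sgn}(x_i-\tilde x_i)$. Since $\sqrt a$ is locally $\frac12$-H\"older, $x_i-\tilde x_i$ satisfies \eqref{e:LG}. By \eqref{e:mono}, the drift of $\|\xx-\tilde\xx\|_1$ is
\[
-\s\|\xx-\tilde\xx\|_1+\sum_{i<j}(\epsilon_i-\epsilon_j)\big(\varphi(x_i,x_j)-\varphi(\tilde x_i,\tilde x_j)\big)\le-\s\|\xx-\tilde\xx\|_1 .
\]
Thus
\begin{align}\label{e:contr}
\E\|\xx(t)-\tilde\xx(t)\|_1\le e^{-\s t}\|\xx(0)-\tilde\xx(0)\|_1 .
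\end{align}
The Yamada--Watanabe theorem gives both well-posedness statements. If the initial points are ordered, the right-hand side of \eqref{e:contr} equals $\E\sum_i(\tilde x_i(t)-x_i(t))$. So the order is preserved, as in \cite{CT}.

\emph{Step 4: the Feller-Dynkin property.}
By \eqref{e:contr} the semigroup preserves continuity. It preserves decay at infinity because $L(1+p_1)^{-1}\le K(1+p_1)^{-1}$. Strong continuity then follows from the continuity of the paths.
\end{proof}

\subsection{Intertwining relations}
As in \cite{RS,A19,KS}, we start from the action on Jack polynomials. The Pickrell diffusion has tails of log-normal type, so we pass to the semigroups through the forward equation rather than through moments.

\medskip
\noindent{\em Proof of Theorem~\ref{t:process}(i).}
Let $L_\alpha^N$ be the generator of \eqref{e:X}. We claim that
\begin{align}\label{e:int}
L_\alpha^{N+1}\LNNp f=\LNNp L_{\alpha+\theta}^Nf,\qquad L_{\alpha+\theta}^N\LaNN f=\LaNN L_\alpha^Nf
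\end{align}
for every smooth symmetric $f$. The operator $L_\alpha^N$ is the sum of the operator in \eqref{e:J2} and an operator that is diagonal in the Jack basis, with eigenvalues independent of $N$ and $\alpha$. By \eqref{e:J1} and \eqref{e:J3},
\[
\LNNp Q_\lambda^{N,\alpha+\theta}=Q_\lambda^{N+1,\alpha},\qquad\LaNN Q_\lambda^{N,\alpha}=Q_\lambda^{N,\alpha+\theta}.
\]
Hence \eqref{e:int} holds for polynomials.

In general $f=F(e_1,\dots,e_N)$, with $F$ smooth and $e_k$ the elementary symmetric polynomials, by Glaeser's theorem \cite{Gl}. Let $\Lambda$ be either kernel. Then $\Lambda f(\xx)=\E F(q(w,\xx))$, where $q$ is the polynomial map giving the coefficients of \eqref{e:poly}, up to sign. So $\Lambda f$ is smooth and symmetric, and it depends continuously on $F$ in $C^2_{\mathrm{loc}}$. Approximating $F$ by polynomials proves \eqref{e:int}.

It follows that $L_\alpha^{N+1}\LaNNp f=\LaNNp L_\alpha^Nf$ for $f\in\mathcal D$, and both sides are bounded. By It\^o's formula, $\mu_t=\delta_\XX T_{\alpha,t}^{N+1}\LaNNp$ solves the forward equation for $L_\alpha^N$. Proposition~\ref{p:fin} and Section~\ref{s:23} give $\mu_t=\mu_0T_{\alpha,t}^N$.
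\qed

\section{Pathwise uniqueness for the infinite system}\label{s:5}

In this section $\varphi(x,y)=2\theta xy/(x-y)$. The contraction \eqref{e:contr} does not pass directly to $N=\infty$, because mass enters from the origin. We cut off the $\ell^1$ distance at the scale $1/z$, which produces a non-singular error term. An energy estimate then shows that this error vanishes when the influxes agree.

\subsection{The influx}
{\em Proof of Theorem~\ref{t:isde}(i).}
Since $\varphi(x_1,x_j)\ge2\theta x_j$, the integrability of the drift of $x_1$ gives $\int_0^t\sigma\,dr<\infty$. Since $\sum_ix_i^2\le x_1\sigma$, the martingales $M_k$ converge locally uniformly in probability. We fix a subsequence along which they converge almost surely. By \eqref{e:S}, along this subsequence,
\begin{align}\label{e:flux}
C(t)=\lim_k\int_0^tJ_k\,dr\qquad\text{for all }t .
\end{align}
So $C$ is non-decreasing. It is finite almost everywhere, and hence everywhere. It is lower semicontinuous because $\sigma$ is, and hence it is left-continuous.
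\qed

\medskip
In particular $\sigma$ is locally bounded and left-continuous. For $z>0$, define
\begin{gather*}
u_i=\frac{zx_i}{1+zx_i},\qquad U=\sum_iu_i,\qquad Q=\sum_iu_i^2,\qquad h=\sum_i\log(1+zx_i),\\
\psi(x)=zx-\log(1+zx),\qquad\Psi=\sum_i\psi(x_i)=z\sigma-h .
\end{gather*}
The function $h$ is the logarithm of the characteristic polynomial studied in \cite{AM1,AM2}. Each of $U,Q,h,\Psi$ lies in $[0,z\sigma]$. We have $U=z\partial_zh$ and $0\le z\partial_zU\le U$. We also have $\psi'(x_i)=zu_i$ and $x_i^2\psi''(x_i)=u_i^2$, and the singularity of the interaction cancels in the identity
\begin{align}\label{e:key}
z(u_i-u_j)\varphi(x_i,x_j)=2\theta u_iu_j .
\end{align}

\begin{lemma}\label{l:ito}
Put $R_k=z\sum_{i\le k<j}u_i\varphi(x_i,x_j)$. Then $\int_0^tR_k\,dr\to0$ along the subsequence in \eqref{e:flux}, and
\begin{align}
d\Psi&=\sqrt2\sum_i(zx_i-u_i)\,dB_i+\big\{\theta U^2+(1-\theta)Q-\s(z\sigma-U)\big\}dt,\label{e:Psi}\\
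dh&=\sqrt2\sum_iu_i\,dB_i+\big\{-\theta U^2+(\theta-1)Q-\s U\big\}dt+z\,dC.\label{e:h}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{e:key}, and since $u_j\le z\sigma/k$ for $j>k$,
\[
0\le R_k\le2\theta U\sum_{j>k}u_j+\frac{z^2\sigma}kJ_k .
\]
The first assertion follows from \eqref{e:flux}. Now apply It\^o's formula to $\sum_{i\le k}\psi(x_i)$. By \eqref{e:key} the interaction contributes $2\theta\sum_{i<j\le k}u_iu_j+R_k$. Letting $k\to\infty$ gives \eqref{e:Psi}, and \eqref{e:h} follows from \eqref{e:influx}.
\end{proof}

\subsection{A Tauberian inequality}
For two configurations $\xx$ and $\tilde\xx$, we mark the quantities belonging to the second by a tilde, and put
\[
V=U+\tilde U,\qquad D=h-\tilde h .
\]

\begin{lemma}\label{l:taub}
For each $\eta\in(0,1)$ there is $K_\eta$ such that, for all non-increasing, non-negative, summable sequences $\xx,\tilde\xx$ and all $z>0$,
\[
\|u(z)-\tilde u(z)\|_1\le3\eta\,V(z/\eta)+K_\eta\int_1^2|D(wz)|\,dw .
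\]
\end{lemma}
\begin{proof}
By scaling we may take $z=1$. Let $n(r)=\#\{i;u_i>r\}-\#\{i;\tilde u_i>r\}$. Both sequences are monotone, so $\|u-\tilde u\|_1=\int_0^1|n(r)|\,dr$. The integral over $(0,\eta)$ is at most
\[
\sum_i\big\{\min(x_i,\eta)+\min(\tilde x_i,\eta)\big\}\le2\eta V(1/\eta).
\]
Since $V$ is non-decreasing, it suffices to find $K_\eta$ with
\[
\int_\eta^1|n|\,dr\le\eta V(1)+K_\eta\int_1^2|D|\,dw .
\]

Suppose that there is none. The left-hand side is at most $V(1)$. So there is a sequence of pairs along which $\int_\eta^1|n|\,dr>\eta V(1)$ and $D/V(1)\to0$ in $L^1[1,2]$. The signed measures
\[
\mu=V(1)^{-1}\sum_i(u_i\delta_{u_i}-\tilde u_i\delta_{\tilde u_i})
\]
on $[0,1]$ have total variation at most one. Pass to a subsequence along which the two sums converge weakly, and let $\mu_\infty$ be the limit of $\mu$. Then
\[
\frac{D'(w)}{V(1)}=\int\frac{\mu(du)}{1+(w-1)u}\longrightarrow\int\frac{\mu_\infty(du)}{1+(w-1)u}
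\]
uniformly on $[1,2]$. The limit must vanish, because $D/V(1)\to0$ in $L^1$. Expanding at $w=1$, we see that all moments of $\mu_\infty$ vanish, so $\mu_\infty=0$. Hence $n(r)/V(1)=\int_{(r,1]}u^{-1}\mu(du)\to0$ for all but countably many $r>0$. This quantity is bounded by $1/\eta$ on $[\eta,1]$, which contradicts the choice of the sequence.
\end{proof}

\subsection{Proof of uniqueness}
{\em Proof of Theorem~\ref{t:isde}(ii).}
Let $\xx,\tilde\xx$ be the two solutions. Fix $T>0$ and $R>2\sigma(0)$, and put
\[
\tau=T\wedge\inf\{t;\sigma(t)+\tilde\sigma(t)>R\},\qquad\I[F]=\E\int_0^\tau F\,dt .
\]
By left-continuity, $\sigma+\tilde\sigma\le R$ on $[0,\tau]$. So $V,|D|\le Rz$ there, and all the stopped stochastic integrals below are martingales. The constants may depend on $R$ and $T$, but not on $z$.

\emph{Step 1: an a priori bound.}
Take expectations in \eqref{e:Psi}. All terms other than $\theta U^2$ are $O(z)$, and the same holds for $\tilde U$. Therefore
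\begin{align}\label{e:V}
\I[V(z)^2]\le Kz,\qquad\I[V(z)]\le K\sqrt z .
\end{align}

\emph{Step 2: an energy estimate.}
The influxes cancel when we subtract the two equations \eqref{e:h}. So $D$ is a continuous semimartingale starting at zero. Since $U^2-\tilde U^2=Vz\partial_zD$, it satisfies
\[
dD=\sqrt2\sum_i(u_i-\tilde u_i)\,dB_i+\big\{-\theta Vz\partial_zD+(\theta-1)(Q-\tilde Q)-\s(U-\tilde U)\big\}dt .
\]
We have $\sum_i(u_i-\tilde u_i)^2\le V\min(1,Rz)$, and $|Q-\tilde Q|,|U-\tilde U|\le V$. It\^o's formula for $D^2$ and the inequality $\E D(\tau)^2\ge0$ give
\begin{align}\label{e:en}
\I\big[Vz\partial_z(D^2)\big]\le K\,\I\big[V(\min(1,z)+|D|)\big].
\end{align}
Multiply by $z^{-5/2}$ and integrate over $(0,Z)$. On the left we integrate by parts. The boundary term at $0$ vanishes, the one at $Z$ is non-negative, and $z\partial_zV\le V$. Thus
\begin{align*}
\int_0^ZVz^{-3/2}\partial_z(D^2)\,dz&\ge\int_0^Z\Big(\frac32V-z\partial_zV\Big)D^2z^{-5/2}dz\\
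&\ge\frac12\int_0^ZVD^2z^{-5/2}dz .
\end{align*}
The right-hand side of \eqref{e:en} is $O(z^2)$ for $z\le1$. For $z\ge1$ it is at most $\frac14\I[VD^2]+K\sqrt z$, by Young's inequality and \eqref{e:V}. Letting $Z\to\infty$, we obtain
\[
\int_1^\infty\I[V(z)D(z)^2]\,z^{-5/2}dz<\infty .
\]
In particular, $\int_1^2\I[V(wz)D(wz)^2]\,dw=o(z^{3/2})$ as $z\to\infty$. By the Cauchy--Schwarz inequality, \eqref{e:V} and the monotonicity of $V$,
\[
\int_1^2\I\big[V(z)|D(wz)|\big]dw=O(z^{1/4})\,o(z^{3/4})=o(z).
\]
Also $\I[V(z)V(z/\eta)]\le Kz/\sqrt\eta$ by \eqref{e:V}. Lemma~\ref{l:taub} now shows that the upper limit of $z^{-1}\I[V\|u-\tilde u\|_1]$ is at most $3K\sqrt\eta$, for every $\eta$. Hence
\begin{align}\label{e:small}
\lim_{z\to\infty}z^{-1}\I\big[V\|u-\tilde u\|_1\big]=0 .
\end{align}

\emph{Step 3: the truncated $\ell^1$ distance.}
Let $Y_i=\psi(x_i)-\psi(\tilde x_i)$ and $\epsilon_i=\operatorname{sgn}Y_i=\operatorname{sgn}(x_i-\tilde x_i)$. The derivatives of $x\psi'(x)$ and of $x^2\psi''(x)$ both lie in $[0,2\psi'(x)]$. Therefore
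\[
|x_i\psi'(x_i)-\tilde x_i\psi'(\tilde x_i)|\le2|Y_i|,\qquad|u_i^2-\tilde u_i^2|\le2|Y_i| .
\]
So $Y_i$ satisfies \eqref{e:LG}, and the terms of the drift of $|Y_i|$ that do not involve the interaction total at most $2(1+|\s|)|Y_i|$.

Write $\varphi_{ij}=\varphi(x_i,x_j)$. A pair $i<j\le k$ contributes to the drift of $\sum_{i\le k}|Y_i|$ the amount
\begin{align*}
&z\epsilon_i(u_i\varphi_{ij}-\tilde u_i\tilde\varphi_{ij})-z\epsilon_j(u_j\varphi_{ij}-\tilde u_j\tilde\varphi_{ij})\\
&\qquad=2\theta\epsilon_i(u_iu_j-\tilde u_i\tilde u_j)+z(\epsilon_i-\epsilon_j)(u_j\varphi_{ij}-\tilde u_j\tilde\varphi_{ij}),
\end{align*}
by \eqref{e:key}. The last term is non-positive. Indeed, if $\epsilon_i>\epsilon_j$, then $x_i\ge\tilde x_i$ and $x_j\le\tilde x_j$, so that $u_j\le\tilde u_j$ and $\varphi_{ij}\le\tilde\varphi_{ij}$. The opposite case is symmetric. Moreover,
\[
2\sum_{i<j}|u_iu_j-\tilde u_i\tilde u_j|\le V\|u-\tilde u\|_1 .
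\]
The pairs $i\le k<j$ contribute at most $R_k+\tilde R_k$. By Lemma~\ref{l:ito}, its time integral tends to zero along a common subsequence.

Let $k\to\infty$, and then take expectations. The function $y_z(t)=z^{-1}\E\sum_i|Y_i(t\wedge\tau)|$ is bounded by $R$ and satisfies
\[
y_z(t)\le2(1+|\s|)\int_0^ty_z(r)\,dr+\theta z^{-1}\I\big[V\|u-\tilde u\|_1\big].
\]
By Gronwall's lemma and \eqref{e:small}, $y_z(t)\to0$ as $z\to\infty$. Since $\psi(x)/z\to x$, Fatou's lemma gives $\xx(t\wedge\tau)=\tilde\xx(t\wedge\tau)$ almost surely. Finally let $R,T\to\infty$.
\qed

\section{Approximation of the boundary processes}\label{s:6}

\subsection{A general approximation result}
Let $\xx^N$ solve \eqref{e:fin} with parameters $\ep_N$ and $b_N$, all systems being driven by the same Brownian motions. We allow $b_N$ to be a step function of time, by concatenating solutions. Put
\[
\gamma^N=\sum_ix_i^N,\qquad C_N(t)=N\int_0^tb_N\,dr,\qquad G^N=\gamma^N-C_N .
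\]
Suppose that $C_N(T)$ is bounded in $N$ for each $T$. Then $\int_0^Tb_N\,dt\to0$, and hence $N\ep_N\to0$. Summing the equations gives
\begin{align}\label{e:G}
dG^N=\sum_i\sqrt{2a(x_i^N)}\,dB_i-\s\gamma^Ndt .
\end{align}
Thus $e^{\s t}\gamma^N$ is a non-negative submartingale, and $\sup_{t\le T}\gamma^N$ is tight if $\gamma^N(0)$ is bounded. From $\sum_{i<j}H(x_i,x_j)\le\theta(\kappa p_1^2+N\ep p_1)$ we obtain, for $m\ge2$,
\begin{align}\label{e:pm}
\begin{split}
|Lp_m+\s mp_m|&\le K_m(1+p_1)^m(\kappa+N\ep+b),\\
d\langle p_m\rangle/dt&\le K_m(1+p_1)^{2m}(\kappa+\ep).
\end{split}
\end{align}

\begin{proposition}\label{p:conv}
Let $\kappa=1$, and suppose that the deterministic points $(\xx^N(0),\gamma^N(0))$ converge to $\omega=(\xx,\gamma)\in\Omega$. Let $c$ be finite, non-decreasing and left-continuous, and suppose that $C_N(t)\to c(t)$ at its continuity points $t>0$. Then \eqref{e:isde} has a strong solution from $\xx$ with influx $C(t)=\gb(\omega)+c(t)$ for $t>0$. Moreover $x_i^N\to x_i$ and $G^N\to G$ locally uniformly in probability, where $G(0)=\gamma$ and $G(t)=\sigma(t)-c(t)$ for $t>0$.
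\end{proposition}
\begin{proof}
By \eqref{e:G} and \eqref{e:pm}, the processes $G^N$ and $p_m(\xx^N)$, $m\ge2$, are tight in the space of continuous paths. On the compact set of ordered sequences with sum at most $R$, each $x_i$ is a continuous function of $(p_m)_{m\ge2}$. So the $x_i^N$ are tight as well.

Take a limit point $(\xx(\cdot),G,B)$, realised as an almost sure limit by Skorokhod's theorem. The $B_i$ are independent Brownian motions in the filtration of the limit. We have $\gamma^N(t)\to\hat\gamma(t):=G(t)+c(t)$ for almost every $t$, locally boundedly, and $\hat\gamma\ge\sigma$ almost everywhere. The stochastic integrals converge, including the sum in \eqref{e:G}, because $\sum_{i>k}a(x_i^N)\le\gamma^N(\ep_N+\gamma^N/k)$. Thus
\begin{align}\label{e:Glim}
G(t)=\gamma+\sqrt2\sum_i\int_0^tx_i\,dB_i-\s\int_0^t\hat\gamma\,dr .
\end{align}
Similarly \eqref{e:S} holds in the limit with $b=0$, where $A_k=\lim_N\int J_k^Ndt$ is continuous and non-decreasing. By \eqref{e:S}, $A_k(t)$ is bounded along a subsequence for which $M_k$ converges.

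Since $J_k^N\ge2\theta k\sum_{j>k}x_j^N$, we have
\[
A_k(t)\ge2\theta k\int_0^t(\hat\gamma-\sigma)\,dr .
\]
Letting $k\to\infty$ shows that $\hat\gamma=\sigma$ almost everywhere.

Consider a compact time interval on which $x_k>x_{k+1}$. There the part of $J_k^N$ proportional to $\ep_N$ is $O(N\ep_N)$. The rest is
\[
2\theta k(\gamma^N-S_k^N)+2\theta\sum_{i\le k<j}\frac{(x_j^N)^2}{x_i^N-x_j^N}.
\]
This converges boundedly and almost everywhere to $J_k$, because $\hat\gamma=\sigma$ and $x_j^N\le\gamma^N/j$. So Lemma~\ref{l:refl} applies, and $\xx(\cdot)$ solves \eqref{e:isde}. Comparing \eqref{e:Glim} with \eqref{e:influx}, we see that its influx equals $\gb(\omega)+c(t)$ for almost every $t$. By left-continuity this holds for all $t>0$, which also gives the formula for $G$.

Now apply the same argument jointly to two subsequences. The two limits are solutions on one filtered space with the same starting point, noise and influx. By Theorem~\ref{t:isde}(ii) they coincide. By the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}, the original sequence therefore converges in probability. Its limit is adapted to the filtration of $B$, and so it is a strong solution.
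\end{proof}

\noindent{\em Proof of Theorem~\ref{t:isde}(iii).}
Take $\ep_N=0$ and $\xx^N(0)=(x_1,\dots,x_N)$. Let $C_N$ be the linear interpolation of $C(t)+t/N$ on the grid of mesh $1/N$. Then $b_N=C_N'/N$ is a positive step function, and Proposition~\ref{p:conv} applies with $\gb=0$ and $c=C$.
\qed

\subsection{The boundary Laguerre and Pickrell processes}
{\em Proof of Theorems~\ref{t:process}(ii)--(iv) and \ref{t:pickrell}.}
The semigroup $T^\Omega$ exists and is unique by Theorem~\ref{t:boundary}, Theorem~\ref{t:process}(i) and Lemma~\ref{l:BO}.

The process $\XX^N/d_N$ solves \eqref{e:fin} with $\ep_N=1/d_N$ and $b_N=1/N$, so that $C_N(t)=t$. If $\kappa=1$, Proposition~\ref{p:conv} gives convergence in probability in $C([0,\infty),\Omega)$ to the process described in Theorem~\ref{t:pickrell}. If $\kappa=0$, then \eqref{e:G} and \eqref{e:pm} show that the power sums converge, locally uniformly in probability, to the solutions of
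\[
\dot p_1=1-\s p_1,\qquad\dot p_m=-\s mp_m\quad(m\ge2).
\]
This is the flow in (iv). In neither case does the limit $\omega(t)$ depend on $\alpha$.

For $f\in C_\infty(\WN)$, let $M\to\infty$ in the identity
\[
T_{\alpha,t}^M\LaMN f(\XX^M(0))=\LaMN T_{\alpha,t}^Nf(\XX^M(0)).
\]
Lemma~\ref{l:approx}(i) gives
\[
\E\,\LaON f(\omega(t))=\LaON T_{\alpha,t}^Nf(\omega)=T_t^\Omega\LaON f(\omega).
\]
By Theorem~\ref{t:boundary}, $\omega(t)$ has law $T_t^\Omega(\omega,\cdot)$. In particular, $T^\Omega$ does not depend on $\alpha$. We have also shown that
\begin{align}\label{e:cc}
(\rr_M)_*T_{\alpha,t}^M(\XX^M,\cdot)\to T_t^\Omega(\omega,\cdot)\qquad\text{whenever }\rr_M(\XX^M)\to\omega .
\end{align}
By induction on the number of times, the finite-dimensional distributions of the limit are those of the Markov process with semigroup $T^\Omega$.

Finally, the diffusion of \cite[Theorem 1]{AM1} is the limit in law of finite systems which, at double speed, are \eqref{e:fin} with $\theta=\kappa=1$, $\s=\eta$, $\ep_N=0$ and $b_N=1/N$. These again have $C_N(t)=t$, so Proposition~\ref{p:conv} gives the same limit.
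\qed

\section{Convergence to equilibrium}\label{s:7}

Let $\kappa=1$. By \eqref{e:Phi}, the map $\omega\mapsto\Phi_\omega$ extends to a continuous injection of the one-point compactification of $\Omega$ into $L^1(e^{-z}dz)$. Hence $\rho$ induces the topology of $\Omega$. For $\theta=1$, the next formula is the one-particle case of the duality in \cite{AL}.

\begin{lemma}\label{l:dual}
Let $Z_t=z\exp(\sqrt2B_t-(\s+1)t)$, where $B$ is a standard Brownian motion. Then
\[
\E\,\Phi_{\omega(t)}(z)=\E\Big[e^{-\theta\int_0^tZ_rdr}\,\Phi_\omega(Z_t)\Big].
\]
\end{lemma}
\begin{proof}
We have $\Phi=\Phi_{\omega(t)}(z)=\exp\{-\theta(z\gamma(t)-\Psi)\}$, which is continuous in $t$ and equals $e^{-\theta h}$ for $t>0$. By \eqref{e:h}, with $dC=dt$ for $t>0$, its drift is
\[
(\theta^2U^2+\theta Q+\theta\s U-\theta z)\Phi=(z^2\partial_z^2-\s z\partial_z-\theta z)\Phi .
\]
By \eqref{e:Phi}, $\Phi$ is the Laplace transform of a probability measure. So $\Phi$, $z\partial_z\Phi$ and $z^2\partial_z^2\Phi$ are bounded, uniformly in $\omega$ and $z$. Thus $\E\,\Phi_{\omega(t)}(z)$ is a bounded classical solution of the corresponding parabolic equation, and the Feynman--Kac formula applies.
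\end{proof}

\noindent{\em Proof of Theorem~\ref{t:eq}.}
If $\s\le-1$, then $\int_0^\infty Z_r\,dr=\infty$ almost surely. Hence $\E e^{-\theta\gamma(t)}\le\E\,\Phi_{\omega(t)}(1)\to0$, which proves the first assertion. From now on $\s>-1$.

\emph{Existence.}
If $w$ denotes the density \eqref{e:ens}, then $L_\alpha^N=w^{-1}\sum_i\partial_i\,X_i(1+X_i)w\,\partial_i$. The flux through each face of $\WN$ vanishes, because $\theta>0$ and $\alpha>-1$. So $m_{\s,\alpha}^N$ is a stationary solution of the forward equation, and is therefore invariant. By Theorem~\ref{t:process}(i), $m_{\s,\alpha}^N\Lambda_{\alpha,1}^N$ is invariant for the one-particle diffusion, whose only invariant probability measure is its normalised speed measure $m_{\s,\alpha}^1$. By Lemma~\ref{l:approx}(ii) the measures $(\rr_N)_*m_{\s,\alpha}^N$ are tight. By \eqref{e:cc} their limit points are invariant for $T^\Omega$.

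\emph{The upper bound.}
Put $p=\min\{1,(\s+1)/2\}$, so that $\E Z_t^p=z^pe^{-\nu t}$. Drive the process $\omega(t)$ from $\omega$ and the process $\omega^0(t)$ from $0$ by the same Brownian motions. By Proposition~\ref{p:fin} and Theorem~\ref{t:process}(iii), we have $x_i^0(t)\le x_i(t)$ for all $i$. Since $\gb=0$ at positive times, $\Phi_{\omega^0(t)}\ge\Phi_{\omega(t)}$. Lemma~\ref{l:dual} and the bound $1-\Phi_\omega(z)\le(\theta\gamma z)^p$ give
\begin{align}\label{e:up}
\E\,\rho(\omega(t),\omega^0(t))=\int_0^\infty\E\Big[e^{-\theta\int_0^tZ_rdr}\big(1-\Phi_\omega(Z_t)\big)\Big]e^{-z}dz\le K\gamma^pe^{-\nu t}.
\end{align}

Let $m$ be any invariant probability measure, and let $I$ be an independent copy of $z^{-1}\int_0^\infty Z_r\,dr$. By Dufresne's identity \cite{Du}, $1/I$ is a gamma variable with shape $\s+1$. Hence $\E I^p<\infty$. Integrating Lemma~\ref{l:dual} against $m$ and letting $t\to\infty$, we get $\int\Phi_\omega(z)\,m(d\omega)=\E e^{-\theta zI}$. Now integrate the equality in \eqref{e:up} against $m$. This gives
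\begin{align}\label{e:W}
\mathcal W\big(T_t^\Omega(0,\cdot),m\big)=\int_0^\infty\E\Big[e^{-\theta\int_0^tZ_rdr}\big(1-e^{-\theta Z_tI}\big)\Big]e^{-z}dz .
\end{align}
Equality holds here because the cost of our coupling is the difference of the means of the $1$-Lipschitz function $\omega\mapsto\int_0^\infty\Phi_\omega(z)e^{-z}dz$. The right-hand side of \eqref{e:W} is at most $Ke^{-\nu t}$. Together with \eqref{e:up}, this proves the stated bound for every invariant $m$. So $m$ is unique, and $(\rr_N)_*m_{\s,\alpha}^N$ converges to it.

\emph{Sharpness.}
We have $\E(1-e^{-\theta yI})\ge K^{-1}\min(1,y)$ for $y\ge0$. Change the measure by the density $Z_t^p/\E Z_t^p$. Then the expectation in \eqref{e:W} is at least
\[
K^{-1}z^pe^{-\nu t}\,\tilde\E\Big[e^{-\theta\int_0^tZ_rdr}\min(Z_t^{-p},Z_t^{1-p})\Big].
\]
Under the new measure, $\log Z$ is $\sqrt2$ times a Brownian motion plus the drift $2p-\s-1$. This drift is zero if $\s\le1$. If $\s>1$, it is negative and $p=1$.

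Fix $R\ge1$ and restrict the integral to $\log z\in[-3R,-2R]$. If $\s\le1$, keep the paths for which $\log Z$ stays in $[-4R,-R]$ up to time $t$. If $\s>1$, keep those for which it stays below $-R$. In both cases these paths have probability at least $K^{-1}e^{-Kt/R^2}$. On them, the quantity under $\tilde\E$ is at least $\exp(-\theta e^{-R}t-4R)$. Therefore
\[
\liminf_{t\to\infty}t^{-1}\log\mathcal W\big(T_t^\Omega(0,\cdot),m_\s\big)\ge-\nu-KR^{-2}-\theta e^{-R}.
\]
Letting $R\to\infty$ completes the proof.
\qed

\end{document}
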